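\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf A CONVERSE TO THE ABSOLUTE INSTABILITY\\[.1cm] CRITERION FOR GLOBAL MODES OF THE\\[.2cm] COMPLEX GINZBURG-LANDAU EQUATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Abstract}
\medskip

In the linear complex Ginzburg-Landau equation with slowly varying coefficients, the growth rate of global modes is bounded by the largest local absolute growth rate. The media that reach this bound in the slowly varying limit are determined. Near the points of maximum absolute growth, the absolute frequency is taken to be $C^2$ and the other coefficients analytic. The bound is then reached unless, at each of these points, the absolute frequency has nonzero slope and continues analytically to one specified side of the real axis. Outside this class, local absolute instability is sufficient as well as necessary for global instability. A lower bound valid for any continuous absolute frequency is also derived. It shows that the saddle point value is, to leading order, the smallest possible growth rate of a weakly detuned medium, and that entire media with no saddle point can be globally unstable.

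\section{Introduction}

The self-excited oscillations of wakes and hot jets are commonly attributed to an unstable global mode of a slowly developing basic flow (Huerre \& Monkewitz 1990). The aim of the local theory is to predict this mode from the absolute frequency $\omega_0(X)$ of each streamwise station $X$. Pierrehumbert (1984) proposed to use the station of largest absolute growth rate $\omega_{0,i}=\im\omega_0$. Chomaz {\it et al.} (1991) showed that an analytic medium selects instead a complex saddle point of $\omega_0$, which is in general more stable.

For the Ginzburg-Landau equation, Le Diz\`es (1995) established that a medium stable at infinity has no unstable global mode unless $\omega_{0,i}>0$ somewhere. He also related the most unstable modes to a pinching of turning points or Stokes lines. Two-turning-point modes were analysed further by Le Diz\`es {\it et al.} (1996), and the limit spectrum of polynomial potentials by Shkalikov \& Tumanov (2016). All these works use analytic coefficients. Dencker {\it et al.} (2004) proved that, under a nondegeneracy condition, analyticity keeps eigenvalues at a fixed distance from the boundary of the pseudospectrum. For smooth coefficients they obtained a distance that shrinks with the inhomogeneity parameter $\eps$. In the opposite direction, Hager (2006) and Sj\"ostrand (2009) showed that eigenvalues fill the pseudospectrum after a random perturbation that depends on $\eps$. These results do not decide whether a given medium reaches the bound of Le Diz\`es.

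The purpose of this article is to answer that question, and to supplement the necessary condition with sufficient ones. The medium is fixed and deterministic, and no genericity of the Stokes network is assumed. Section 2 proves the upper bound without analyticity. Section 3 shows that a gap below this bound forces an action integral to have a harmonic continuation, and deduces the lower bounds (\ref{lower}) and (\ref{detune}). Section 4 contains the main result, a necessary and sufficient condition for the upper bound to be reached. The final section summarizes the results and carries the lower bound over to two and three dimensions.

Two ideas used in section 3 have precedents. The comparison of a determinant with its frozen-coefficient value, with equality outside the local spectra and inequality inside, is used by Shapiro (2026) for locally Toeplitz matrices. The principle that a failure of analytic continuation attracts eigenvalues appears in Widom (1990) for Toeplitz matrices and in Sj\"ostrand (1997) for resonances.

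\section{Necessary condition for global instability}

A global mode of frequency $\omega$ is a nonzero solution of
\begin{equation}\label{GL}
\omega\psi=\tfrac12\,\omega_{kk}(X)\left(-\eps^2\psi''+2i\eps k_0(X)\psi'+k_0^2(X)\psi\right)+\omega_0(X)\psi
\end{equation}
that tends to zero as $X\to\pm\infty$. Its time dependence is $e^{-i\omega t}$. Throughout, {\bf $\omega_{kk}$ and $k_0$ are $C^1$ and bounded with bounded derivatives, $\sup\im\omega_{kk}<0$, and $\omega_0$ is continuous with $\omega_{0,i}$ bounded above}. The letters $c$ and $C$ denote positive constants independent of $\eps$, and square roots are principal.

Put $a=i\omega_{kk}/2$, so that $\re a\ge c$. The local dispersion relation $\omega=\omega_0+\frac12\omega_{kk}(k-k_0)^2$ has the maximum temporal growth rate
\begin{equation}\label{temporal}
\omega_{i,max}(X)=\omega_{0,i}+|a|^2k_{0,i}^2/\re a ,\qquad k_{0,i}=\im k_0 .
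\end{equation}
Let $\sigma(\eps)$ be the supremum of $\im\omega$ over all global modes, and define
\[
\sigma_0=\sup_X\omega_{0,i},\qquad \sigma_\infty=\limsup_{|X|\to\infty}\omega_{i,max},\qquad
\sigma^-=\liminf_{\eps\to0}\sigma(\eps),\qquad \sigma^+=\limsup_{\eps\to0}\sigma(\eps).
\]
The value $\sigma_\infty=-\infty$ is allowed.

The substitution $\psi=\phi\exp(\frac i\eps\int_0^Xk_0)$ turns (\ref{GL}) into a system for $Y=(\phi,\chi)$:
\begin{equation}\label{sys}
\eps\phi'=\chi,\qquad \eps\chi'=(Q-i\eps k_0')\phi,\qquad Q=-i(\omega-\omega_0)/a .
\end{equation}
For a $C^1$ multiplier $b(X)$, bounded with bounded derivative, the flux $h_b=\re(b\chi\bar\phi)$ satisfies
\begin{equation}\label{flux}
\eps h_b'=\re b\,|\chi|^2+\re(bQ)\,|\phi|^2+O(\eps)|Y|^2 .
\end{equation}
The remainder is uniform in $\omega$. Note that $\re(aQ)=\im(\omega-\omega_0)$.

Fix $\sigma_1>\sigma_\infty$, and choose $L$ so that $\sup_{|X|\ge L}\omega_{i,max}<\sigma_1$. Let $\rho=\exp(-\frac2\eps\int_0^Xk_{0,i})$, so that $|\psi|^2=\rho|\phi|^2$, and let $H=\rho h_a$. For $\im\omega>\sigma_1$, $|X|\ge L$ and small $\eps$, (\ref{temporal}) and (\ref{flux}) give
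\begin{equation}\label{far}
\eps H'=\rho\left[\re a\,|\chi|^2-2k_{0,i}h_a+\im(\omega-\omega_0)|\phi|^2+O(\eps)|Y|^2\right]\ge c\rho|Y|^2 .
\end{equation}
If $\psi$ is bounded on $(-\infty,-L]$, this implies $\eps H'\ge cH^2$ there. A negative value of $H$ would then blow up at a finite distance to the left, so $H\ge0$. Since $H$ increases strictly, $h_a(-L)>0$ for every such nonzero solution. In particular $\phi(-L)\neq0$, and these solutions are all proportional.

To construct one, start at $X=-R$ with $a\chi=\phi$. Then $H>0$ up to $-L$, where $|\phi-a\chi|<|\phi+a\chi|$. Normalize by $\phi+a\chi=1$ at $-L$. The data at $-L$ are holomorphic in $\omega$ and uniformly bounded, so Montel's theorem provides a limit along a sequence $R\to\infty$. The limit solution $Y_-$ has $H\ge0$ on $(-\infty,-L]$. By (\ref{far}), $\psi$ and $\psi'$ are square integrable there, and $\psi\to0$ at $-\infty$.

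In the same way one obtains a solution $Y_+$ decaying at $+\infty$, with $h_a(L)<0$ and $\phi-a\chi=1$ at $L$. Both satisfy $c\le|Y_\pm(\pm L)|\le C$. The global frequencies in the half-plane $\im\omega>\sigma_1$ are the zeros of the holomorphic function
\[
D(\omega)=\phi_-\chi_+-\chi_-\phi_+ ,
\]
which does not depend on $X$.

If also $\sigma_1>\sigma_0$, then $h_a$ increases on $[-L,L]$ by (\ref{flux}). The flux of $Y_-$ at $L$ is positive and that of $Y_+$ is negative, so $D\ne0$. This gives the bound of Le Diz\`es (1995) under the present hypotheses:
\begin{equation}\label{upper}
\sigma^+\le\max(\sigma_0,\sigma_\infty).
\end{equation}

When $\sigma_1<\sigma_0$, the same argument shows that {\bf the global frequencies with $\im\omega>\sigma_1$ stay in a bounded set} as $\eps\to0$. Take $b=ae^{i\vartheta}$, where $\vartheta(X)$ is small, has the sign of $\re\omega$, vanishes at $\pm L$, and is nonzero wherever $\omega_{0,i}\ge\sigma_1$. Then $\re b>0$, and
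\[
\re(bQ)=\cos\vartheta\,\im(\omega-\omega_0)+\sin\vartheta\,\re(\omega-\omega_0)\ge c
\]
on $[-L,L]$ once $|\re\omega|$ is large. The flux $h_b$ increases, and again $D\neq0$.

\section{Sufficient conditions for global instability}

For a compact interval $J$, define the action
\[
S_J(\omega)=\int_J\re\sqrt{Q}\,dX ,
\]
and write $S$ for $S_{[-L,L]}$. This function is continuous in the whole plane and harmonic for $\im\omega>\max_J\omega_{0,i}$. It controls the growth of solutions in two ways.

First, every solution satisfies
\begin{equation}\label{G1}
|Y(X_2)|\le e^{(S_J(\omega)+o(1))/\eps}\,|Y(X_1)|,\qquad J=[X_1,X_2],
\end{equation}
uniformly for bounded $\omega$. To see this, note that for a constant $p\ne0$ the combinations $w^\pm=\chi\pm p\phi$ obey
\begin{equation}\label{w}
\eps (w^\pm)'=\pm p\,w^\pm+(Q-p^2-i\eps k_0')\phi .
\end{equation}
Divide $J$ into cells on which $Q$ varies by at most $\eta^2$. On each cell take for $p$ the value of $\sqrt Q$ at the midpoint, or $p=\eta$ if that value has modulus less than $\eta$. Then
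\[
|Q-p^2|\le3\eta^2,\qquad |\phi|\le\frac{|w^+|+|w^-|}{2\eta},\qquad |\re p-\re\sqrt Q|\le C\eta .
\]
The changes of variables between cells cost a factor independent of $\eps$. Gronwall's inequality gives (\ref{G1}), since $\eta$ is arbitrary.

Second, for fixed $\omega$ with $\im\omega>\max(\sigma_0,\sigma_1)$ and for $-L<X\le L$,
\begin{equation}\label{G2}
\eps\ln|\phi_-(X)|\to S_{[-L,X]}(\omega),\qquad \eps\ln|D(\omega)|\to S(\omega).
\end{equation}
Indeed $Y_-$ has $h_a\ge0$ on $[-L,L]$, and $a\sqrt Q=\sqrt a\sqrt{-i(\omega-\omega_0)}$ has positive real part. On each cell, for small $\eta$,
\[
\re(aw^+\bar\phi)=h_a+\re(ap)|\phi|^2\ge c|\phi|^2 .
\]
Thus $|w^+|$ is comparable to $|Y_-|$, with constants independent of $\eta$, and (\ref{w}) gives $\eps(\ln|w^+|)'=\re p+O(\eta^2+\eps)$. It follows that $\eps\ln|Y_-(X)|\to S_{[-L,X]}$. Next integrate $\eps h_a'\ge c|Y_-|^2$ over $[X-\eps,X]$, where $|Y_-|$ changes by a bounded factor. This gives $h_a(X)\ge c|Y_-(X)|^2$. Hence $|\phi_-|\ge c|Y_-|$, and $Y_-(L)$ makes an angle bounded from below with every vector of negative flux, in particular with $Y_+(L)$. Both limits in (\ref{G2}) follow.

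We shall use Harnack's theorem in the following form. On a connected open set, a sequence of harmonic functions that is locally uniformly bounded above and converges at one point has a locally uniformly convergent subsequence.

Suppose now that $\sigma_1>\max(\sigma^-,\sigma_\infty)$. Along some sequence $\eps\to0$, the function $D$ has no zero in $\im\omega>\sigma_1$, and $\eps\ln|D|$ is harmonic there. By (\ref{G1}), (\ref{G2}) and Harnack's theorem, a subsequence converges to a harmonic function $u\le S$ that equals $S$ for large $\im\omega$. Let $J$ be an interval outside which $\omega_{0,i}\le\sigma_1$, and take $L$ so large that $J\subset[-L,L]$. The difference $S-S_J$ is harmonic in the half-plane and can be subtracted from both $u$ and $S$. We obtain:

\medskip\noindent
{\bf (A) If $\sigma_1>\max(\sigma^-,\sigma_\infty)$ and $\omega_{0,i}\le\sigma_1$ outside $J$, then $S_J$ continues harmonically from large $\im\omega$ to the half-plane $\im\omega>\sigma_1$. The continuation nowhere exceeds $S_J$.}
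\medskip

This property does not involve $\eps$. To make it explicit, define for $\im\omega>\sigma_0$
\begin{equation}\label{MF}
M_J(\omega)=\int_J\frac{dX}{\sqrt a\,\sqrt{-i(\omega-\omega_0)}},\qquad
F_J(\omega)=\int_J\frac{dX}{\sqrt a\,(\omega-\omega_0)} .
\end{equation}
The action $S_J$ is the real part of a holomorphic function with derivative $-iM_J/2$. Moreover $\int_0^\infty(z+s)^{-3/2}s^{-1/2}ds=2/z$, so that
\begin{equation}\label{abel}
F_J(\omega)=-\int_0^\infty M_J'(\omega+is)\,s^{-1/2}\,ds .
\end{equation}
Consequently, {\bf if $S_J$ continues harmonically to a domain $U$, then $M_J$ and $F_J$ continue holomorphically to $U$}, provided $U$ is simply connected, contains $\im\omega>\sigma_0$, and is invariant under upward translations.

Consider the function
\[
Z_J(t)=\int_J\frac{e^{-i\omega_0(X)t}}{\sqrt{a(X)}}\,dX=\frac1{2\pi i}\oint F_J(\omega)e^{-i\omega t}d\omega ,
\]
where the contour is a large rectangle around $\omega_0(J)$. Up to the factor $(4\pi t)^{1/2}$, it is the impulse response at the source of the parallel medium frozen at $X$, integrated over $X$. Under the conclusion of (A), the top of the rectangle can be lowered to any level above $\sigma_1$. The exponential growth rate of $Z_J$ is then at most $\sigma_1$. Therefore, for every medium and every $J$,
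\begin{equation}\label{lower}
\limsup_{t\to\infty}\frac{\ln|Z_J(t)|}{t}\le\max\Big(\sigma^-,\ \sigma_\infty,\ \sup_{X\notin J}\omega_{0,i}\Big).
\end{equation}
Suppose that the medium is stable at infinity and that $J$ contains the absolutely unstable region. Then {\bf exponential growth of $Z_J$ implies global instability for all small $\eps$}. Only real values of $X$ enter this test.

The inequality in (A) makes such conclusions robust. Take as reference a constant $a_*$ with $\re a_*>0$ and a parabola $P(X)=\omega_s+\frac12\gamma(X-X_s)^2$, with $\im\gamma<0$ and complex $X_s$. Let $\sigma_1<\im\omega_s$, and let $J$ be an interval outside which $\im P\le\sigma_1$.

\medskip\noindent
{\bf (B) There is $\eta>0$ such that $\sigma^-\ge\sigma_1$ for every medium with $|\omega_0-P|+|a-a_*|\le\eta$ on $J$, $\omega_{0,i}\le\sigma_1$ outside $J$, and $\sigma_\infty<\sigma_1$.}
\medskip

Otherwise (A) would apply to a sequence of media converging uniformly on $J$ to the reference. Their actions converge locally uniformly and bound their continuations from above. By Harnack's theorem the reference action would continue to $\im\omega>\sigma_1$, and the reference $Z_J$ would have growth rate at most $\sigma_1$. But a Gaussian integration gives
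\[
Z_J(t)=a_*^{-1/2}\sqrt{2\pi/(i\gamma t)}\;e^{-i\omega_st}+O(e^{\sigma_1t}),
\]
a contradiction.

Statement (B) has two consequences for the saddle point criterion. The first concerns weak detuning. Assume that $\sigma_0>\sigma_\infty$ and that $\omega_{0,i}$ attains its maximum only at $X_m$. Assume also that $\omega_0$ is $C^2$ near $X_m$, with $\omega_0'(X_m)=0$ and $\im\omega_0''(X_m)<0$. Replace $\omega_0$ by $\omega_0+\delta f$, where $f$ is real, continuous, and $C^1$ near $X_m$. Then, as $\delta\to0^+$,
\begin{equation}\label{detune}
\sigma^-\ge\sigma_0-\delta^2f'(X_m)^2\,\im\frac1{2\omega_0''(X_m)}-o(\delta^2).
\end{equation}
To prove this, set $X=X_m+\delta\xi$ and $\omega=\omega_0(X_m)+\delta f(X_m)+\delta^2z$. Equation (\ref{GL}) keeps its form, with $\eps/\delta^2$ and $k_0/\delta$ in place of $\eps$ and $k_0$. The new absolute frequency converges locally uniformly to $\frac12\omega_0''(X_m)\xi^2+f'(X_m)\xi$, and $a$ converges to $a(X_m)$. The new $\sigma_\infty$ tends to $-\infty$. Since $\omega_{0,i}\le\sigma_0-c\min(|X-X_m|^2,1)$, the condition outside $J$ holds for a large fixed $J$. Then (B) gives (\ref{detune}).

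A parabolic medium with constant $\omega_{kk}$ and $k_0$ has the exact frequencies $\omega_s+(n+\frac12)\eps(\omega_{kk}\gamma)^{1/2}$, where the root has negative imaginary part (Huerre \& Monkewitz 1990). It attains (\ref{detune}). Thus {\bf to order $\delta^2$, no medium is more stable than its osculating parabola}, whether it is analytic or not.

The second consequence is that {\bf an entire medium with no saddle point can be globally unstable}. Take $a=1$, $k_0=0$, $J=[-2,2]$ and $P=X+i(1-X^2)$, for which $\omega_s=3i/4$. Let $g$ be a polynomial close to $\ln(1-2iX)$ on $J$, and put
\[
\omega_0(X)=i+\int_0^X\exp\left[g(s)-(s/2)^{2n}\right]ds .
\]
As $n\to\infty$, the integrand converges in $L^1(\mathbb R)$ to the function equal to $e^g$ on $J$ and to zero elsewhere. For large $n$, therefore, $\omega_0$ is uniformly close to $P$ on $J$, and $\omega_{0,i}$ is close to $-3$ outside $J$. By (B), $\sigma^-\ge1/2$. Yet $\omega_0'$ has no zero in the complex plane, so no frequency has a double turning point. The possibility that double-turning-point modes do not determine stability was raised by Le Diz\`es {\it et al.} (1996).

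\section{Characterization of the most unstable global modes}

In this section $\sigma_0>\sigma_\infty$, so that the set $\mathcal M$ of points where $\omega_{0,i}=\sigma_0$ is compact and nonempty. We assume that {\bf near $\mathcal M$, $\omega_0$ is $C^2$ and $\omega_{kk}$ and $k_0$ are analytic}. The set $\mathcal M$ may be infinite and the maxima may be degenerate. Fix $\sigma_1$ between $\sigma_\infty$ and $\sigma_0$; then $\mathcal M\subset(-L,L)$.

The slope $\omega_0'(X_m)$ is real at each $X_m\in\mathcal M$. Call $X_m$ {\it deformable} if this slope is nonzero and if, for some $r>0$, $\omega_0$ has an extension to the half-disc
\[
|X-X_m|<r,\qquad \omega_0'(X_m)\im X<0,
\]
that is holomorphic inside and $C^1$ up to the diameter. This is the side on which $\im\omega_0$ decreases. Call $X_m$ {\it pinned} otherwise. The main result is the following.

\medskip\noindent
{\bf (C) Let $\im\omega_*=\sigma_0$. If $\omega_*=\omega_0(X_m)$ for a pinned point $X_m$, every neighbourhood of $\omega_*$ contains a global frequency for all small $\eps$. If not, some neighbourhood of $\omega_*$ contains none for all small $\eps$. Consequently,}
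\begin{equation}\label{main}
\begin{array}{ll}
\displaystyle\lim_{\eps\to0}\sigma(\eps)=\sigma_0 &\mbox{\bf if at least one maximum is pinned,}\\[.3cm]
\displaystyle\limsup_{\eps\to0}\sigma(\eps)<\sigma_0 &\mbox{\bf if all maxima are deformable.}
\end{array}
\end{equation}

The alternative (\ref{main}) follows from the first two assertions, from (\ref{upper}), and from the boundedness of the frequencies proved in section 2. To prove these assertions, let $\mathcal Z\subset\mathcal M$ be the set where $\omega_0=\omega_*$.

\medskip
{\it Absence of modes.} This is the contour deformation argument of Le Diz\`es (1995), which needs only one side of the axis. Suppose that all points of $\mathcal Z$ are deformable. They are then isolated, hence finite in number. Around them choose disjoint half-discs, so small that $\omega_{kk}$ and $k_0$ are holomorphic on them and $\re\omega_0'$ keeps its sign. Solutions of (\ref{sys}) extend to these half-discs, with continuous derivatives up to the diameters.

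Consider the path $X(s)=s+i\theta\kappa(s)$, $|s|\le L$. Here $\theta>0$ is small, and $\kappa$ is smooth, supported inside the diameters, directed into the half-discs, and nonzero on $\mathcal Z$. Where $\kappa\ne0$,
\[
\im\omega_0(X(s))=\omega_{0,i}(s)+\int_0^{\theta\kappa(s)}\re\omega_0'(s+iy)\,dy<\sigma_0 .
\]
Along the whole path, $-i(\omega_*-\omega_0)$ is therefore nonzero with nonnegative real part. With $\dot X=dX/ds$, we also have $\re(\dot X^2/a)>0$ for small $\theta$. Hence $Q\dot X^2\notin(-\infty,0]$ at $\omega=\omega_*$.

On this path (\ref{flux}) becomes
\[
\eps\frac{dh_b}{ds}=\re\big(b\,\overline{\dot X}\big)|\chi|^2+\re(b\dot XQ)|\phi|^2+O(\eps)|Y|^2 .
\]
The condition $Q\dot X^2\notin(-\infty,0]$ says that, at each $s$, some $b$ makes both coefficients positive. Such $b$ form an open convex set, which contains $a$ at $s=\pm L$. A partition of unity gives a smooth admissible $b(s)$ with $b(\pm L)=a(\pm L)$. It remains admissible for $\omega$ near $\omega_*$. The flux then increases along the path, and $D\ne0$ as in section 2.

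\medskip
{\it Existence of modes.} Conversely, suppose that a disc centred at $\omega_*$ is free of global frequencies along some sequence $\eps\to0$. We show in three steps that every $X_m\in\mathcal Z$ is deformable. Shrink the disc so that it lies in $\im\omega>\sigma_1$. By (\ref{G1}), (\ref{G2}) and Harnack's theorem, a subsequence of $\eps\ln|D|$ converges locally uniformly in the disc to a harmonic function $u$, equal to $S$ on the upper half. By continuity,
\begin{equation}\label{touch}
u(\omega_*)=S(\omega_*).
\end{equation}
The union of such a disc with the half-plane $\im\omega>\sigma_0$ is a domain $U$ of the kind considered after (\ref{abel}).

\smallskip
(i) {\it The slope does not vanish on $\mathcal Z$.} The function $M_{[-L,L]}$ continues to the disc, so it stays bounded at $\omega=\omega_*+iy$ as $y\to0^+$. The argument of its integrand in (\ref{MF}) has modulus at most $\pi/2-c$. Hence
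\[
\re M_{[-L,L]}(\omega_*+iy)\ge c\int_{-L}^L|\omega_*+iy-\omega_0|^{-1/2}dX .
\]
By Fatou's lemma, $|\omega_*-\omega_0|^{-1/2}$ is integrable on $[-L,L]$. A point of $\mathcal Z$ with zero slope would give $|\omega_*-\omega_0|\le C|X-X_m|^2$ and make the integral diverge. So the slope is nonzero on $\mathcal Z$, and $\mathcal Z$ is finite.

\smallskip
(ii) {\it The action of each point continues separately.} This step excludes cancellations between maxima of the same frequency. Let $X_*\in(-L,L)$ lie outside $\mathcal Z$. Then $Q(X_*)\notin(-\infty,0]$ at $\omega=\omega_*$. Choose a constant $b$ with $\re b>0$ and $\re(bQ(X_*))>0$. On a short interval $I=[X_*-\ell,X_*]$, and for $\omega$ near $\omega_*$, we have $\eps h_b'\ge c|Y|^2$. Also $S_I(\omega_*)>0$.

Suppose that $\phi_-(X_*)=0$ for such an $\omega$. Then $h_b(X_*)=0$, and
\[
\eps|Y_-(X_*)|^2\le C\int_I|Y_-|^2dX\le C\eps\,|h_b(X_*-\ell)|\le C\eps\,|Y_-(X_*-\ell)|^2 .
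\]
The solution thus grows by at most a bounded factor across $I$. Applying (\ref{G1}) on both sides of $I$ gives
\[
\eps\ln|D(\omega)|\le S(\omega)-S_I(\omega)+o(1).
\]
By (\ref{touch}) and uniform convergence, this is impossible in a smaller fixed disc about $\omega_*$ for small $\eps$ in the subsequence.

Therefore $\eps\ln|\phi_-(X_*)|$ is harmonic in that disc. By (\ref{G1}), (\ref{G2}) and Harnack's theorem, $S_{[-L,X_*]}$ continues across $\omega_*$. Take one point $X_*$ on each side of $X_m$ and subtract. For every short interval $J$ centred at $X_m$, the action $S_J$ continues to a disc about $\omega_*$. By (\ref{abel}), so does $F_J$.

\smallskip
(iii) {\it The absolute frequency continues to one side.} For short $J$, the curve $\Gamma=\omega_0(J)$ is a $C^2$ graph over the real $\omega$ axis. It lies in $\im\omega\le\sigma_0$ and touches the boundary at $\omega_*$. Oriented by increasing $X$, it gives
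\[
F_J(\omega)=\int_\Gamma\frac{q(\zeta)\,d\zeta}{\omega-\zeta},\qquad q(\omega_0(X))=\frac1{\sqrt{a(X)}\,\omega_0'(X)} .
\]
The density $q$ is $C^1$. By the Plemelj formula (Muskhelishvili 1953), this integral is continuous up to $\Gamma$ from each side near $\omega_*$, and its two boundary values differ by $\pm2\pi iq$.

The continuation found in (ii) agrees with the integral above $\Gamma$ in a small disc, since that region is connected. Below $\Gamma$, subtract the integral from the continuation. The difference shows that $q$ extends holomorphically below $\Gamma$, continuously up to $\Gamma$.

Let $G$ be the primitive of this extension that vanishes at $\omega_*$. The map $y(X)=\int_{X_m}^Xa^{-1/2}$ is biholomorphic near $X_m$, and $G(\omega_0(X))=y(X)$ for real $X$. Hence $\Xi=y^{-1}\circ G$ is holomorphic below $\Gamma$ and $C^1$ up to $\Gamma$, with
\[
\Xi(\omega_0(X))=X\quad(X\mbox{ real}),\qquad \Xi'(\omega_*)=1/\omega_0'(X_m).
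\]
Apply the inverse function theorem to a $C^1$ extension of $\Xi$ across $\Gamma$. It shows that $\Xi$ maps the lower side of $\Gamma$ near $\omega_*$ bijectively onto the side $\omega_0'(X_m)\im X<0$ of a neighbourhood of $X_m$. The inverse map is the required extension of $\omega_0$. So $X_m$ is deformable, and (C) is proved.

\medskip
The condition is often easy to check. Suppose that one of $\re\omega_0$ and $\im\omega_0$ is analytic at $X_m$ and the other is not. Then $X_m$ is pinned, because a real function with a one-sided extension is analytic by Schwarz reflection. For example, take $a=1$, constant $k_0$, and
\[
\omega_0(X)=X+i\big(\mu-X^2-\eta\,e^{-1/X^2}\big).
\]
For $\eta=0$ the growth rate tends to the saddle point value $\mu-\frac14$. For every $\eta>0$ it tends to $\mu$, although all these media have the same Taylor series at the maximum.

\section{Discussion}

The bound of Le Diz\`es (1995) is now accompanied by a lower bound (\ref{lower}) and by an exact description (\ref{main}) of the case of equality. Consider a medium that is stable at infinity and has a pinned maximum. It is globally unstable for small $\eps$ if $\sigma_0>0$, and globally stable if $\sigma_0<0$. If the maximum $X_m$ is unique, the most unstable frequency tends to $\omega_0(X_m)$, which is the criterion of Pierrehumbert (1984). When all maxima are deformable, the growth rate stays strictly below $\sigma_0$. The present analysis bounds it from below but does not give its limit. Nor does it give the speed of convergence in the pinned case.

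The lower bound extends to dimensions $d=2$ and $d=3$. Consider square integrable solutions of
\[
\omega\psi=-\tfrac12\omega_{kk}\,\eps^2\Delta\psi+\omega_0(X)\psi ,
\]
with constant $\omega_{kk}$ and $\omega_0=\omega_\infty+v$. Here $v$ is continuous and supported in a closed ball $B$, and $\sigma_\infty=\im\omega_\infty$. Multiplication by $\bar\psi$ and integration give $\sigma(\eps)\le\sigma_0$.

For $\im\omega>\sigma_\infty$, put $R(k)=(\omega-\omega_\infty-\frac12\omega_{kk}|k|^2)^{-1}$ and $K=v\,R(-i\eps\nabla)$. The global frequencies are the zeros of the regularized determinant $D=\det_2(1-K)$, which satisfies (Simon 2005, chap.~9)
\[
\ln|D|\le\tfrac12\|K\|_{HS}^2=\tfrac12(2\pi\eps)^{-d}\|v\|_{L^2}^2\|R\|_{L^2}^2 .
\]
For large $\im\omega$ we have $\|K\|\le\frac12$ and $\ln D=-\sum_{j\ge2}j^{-1}\tr K^j$, with $|\tr K^j|\le2^{2-j}\|K\|_{HS}^2$. The convolution kernel of $R(-i\nabla)$ lies in $L^1\cap L^2$. In the integral for $\tr K^j$, set $X_l=X_1+\eps x_l$. Dominated convergence gives $(2\pi\eps)^d\tr K^j\to\int v^jdX\int R^jdk$, and so
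\[
(2\pi\eps)^d\ln D\to\int_B\!\int\big[\ln(1-vR)+vR\big]\,dk\,dX .
\]
By Harnack's theorem, this limit continues to $\im\omega>\sigma_1$ whenever $\sigma_1>\max(\sigma^-,\sigma_\infty)$. Its second derivative in $\omega$ is a nonzero multiple of $\int_B[-i(\omega-\omega_0)]^{d/2-2}dX$, plus a function holomorphic for $\im\omega>\sigma_\infty$. Up to a constant factor this integral is $F_B$ for $d=2$ and $M_B$ for $d=3$. Hence (\ref{lower}) holds with $J=B$.

It follows that {\bf in two and three dimensions $\sigma(\eps)\to\sigma_0$ for Baire generic smooth $v$ with $\sigma_0>\sigma_\infty$}. Indeed, for rational $\sigma_1$ and integer $n$, consider the closed set of smooth $v$ supported in $B$ such that $|Z_B(t)|\le ne^{\sigma_1t}$ for all $t\ge0$. Suppose that it has an interior point with $\sigma_0>\max(\sigma_1,\sigma_\infty)$. Cauchy's inequality along the complex lines $v+zf$ then gives, for some $m$ and all smooth $f$ supported in $B$,
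\[
t\,\Big|\int fe^{-i\omega_0t}dX\Big|\le Ce^{\sigma_1t}\|f\|_{C^m}.
\]
Choose $f=f_0(t(X-X_m))e^{it\re\omega_0}$, where $f_0$ is a nonnegative bump function and $X_m$ is a maximum of $\omega_{0,i}$. For large $t$ the left side is at least $ct^{1-d}e^{\sigma_0t}$ and the right side at most $Ct^me^{\sigma_1t}$, a contradiction. The media with $\sigma_0>\sigma_\infty$ for which $Z_B$ has growth rate below $\sigma_0$ therefore lie on the boundaries of countably many closed sets. They form a meagre set, and (\ref{lower}) gives the claim for all the others.

\bigskip
\noindent{\Large\bf References}
\begin{list}{}{\setlength{\leftmargin}{0.5cm}\setlength{\itemindent}{-0.5cm}\setlength{\itemsep}{0pt}}

\item Chomaz, J. M., Huerre, P. \& Redekopp, L. G. 1991 A frequency selection criterion in spatially developing flows. {\it Stud. Appl. Math.} {\bf 84}, 119--144.

\item Dencker, N., Sj\"ostrand, J. \& Zworski, M. 2004 Pseudospectra of semiclassical (pseudo-)differential operators. {\it Comm. Pure Appl. Math.} {\bf 57}, 384--415.

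\item Hager, M. 2006 Instabilit\'e spectrale semiclassique d'op\'erateurs non-autoadjoints II. {\it Ann. Henri Poincar\'e} {\bf 7}, 1035--1064.

\item Huerre, P. \& Monkewitz, P. A. 1990 Local and global instabilities in spatially developing flows. {\it Annu. Rev. Fluid Mech.} {\bf 22}, 473--537.

\item Le Diz\`es, S. 1995 Global modes for the complex Ginzburg-Landau equation. arXiv: patt-sol/9502008.

\item Le Diz\`es, S., Huerre, P., Chomaz, J. M. \& Monkewitz, P. A. 1996 Linear global modes in spatially developing media. {\it Phil. Trans. R. Soc. Lond.} A {\bf 354}, 169--212.

\item Muskhelishvili, N. I. 1953 Singular Integral Equations. Groningen: Noordhoff.

\item Pierrehumbert, R. T. 1984 Local and global baroclinic instability of zonally varying flow. {\it J. Atmos. Sci.} {\bf 41}, 2141--2162.

\item Shapiro, B. 2026 The enigma of locally Toeplitz matrices. I. Discrete Schr\"odinger operators with complex potential. arXiv:2611.09301.

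\item Shkalikov, A. A. \& Tumanov, S. N. 2016 The limit spectral graph in the semi-classical approximation for the Sturm-Liouville problem with a complex polynomial potential. arXiv:1603.08905.

\item Simon, B. 2005 Trace Ideals and Their Applications, 2nd ed. Providence: American Mathematical Society.

\item Sj\"ostrand, J. 1997 A trace formula for resonances and application to semi-classical Schr\"odinger operators. {\it S\'eminaire \'Equations aux D\'eriv\'ees Partielles} 1996--1997, \'Ecole polytechnique, expos\'e II.

\item Sj\"ostrand, J. 2009 Eigenvalue distribution for non-self-adjoint operators with small multiplicative random perturbations. {\it Ann. Fac. Sci. Toulouse Math.} {\bf 18}, 739--795.

\item Widom, H. 1990 Eigenvalue distribution of nonselfadjoint Toeplitz matrices and the asymptotics of Toeplitz determinants in the case of nonvanishing index. {\it Oper. Theory Adv. Appl.} {\bf 48}, 387--421.

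\end{list}

\end{document}
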